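\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}
\newcommand{\cat}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\downset}{\mathop{\downarrow}}
\newcommand{\broad}[2]{\langle #1,#2\rangle}
\newcommand{\Psh}{\widehat{\cat{C}}}
\DeclareMathOperator{\ISub}{ISub}
\DeclareMathOperator{\ZI}{ZI}
\DeclareMathOperator{\Frc}{Frc}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Dn}{Down}
\DeclareMathOperator{\Jn}{J}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{frontmatter}
\title{Tensor topology without stiffness}
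\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Stiff monoidal categories are known to have universal completions in which the subunits, or the central idempotents, form a distributive lattice, preframe, or frame. We determine what happens without stiffness. For central idempotents the completions exist for every monoidal category, braided or not, and their lattices of idempotents are still free. For subunits we give a necessary and sufficient condition. It fails for a firm symmetric monoidal category with four objects, the least number possible, and for a monoidal closed Grothendieck abelian category. Both answers rest on a rigidity theorem: forcing a category to be stiff neither creates nor identifies isomorphisms or central idempotents.
\end{abstract}
\begin{keyword}
Monoidal category \sep Subunit \sep Central idempotent \sep Completion \sep Frame
\MSC[2020]{18M05, 18A35, 06D22}
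\end{keyword}
\end{frontmatter}

\section{Introduction}

In many monoidal categories built on a topological space, an open set shows up as a morphism $U \to I$ into the tensor unit that becomes invertible when tensored with $U$~\cite{bd}. Enrique Moliner, Heunen, and Tull~\cite{eht} based their `tensor topology' on the monic morphisms of this kind, which they call \emph{subunits}. In the best behaved categories, called \emph{locale-based}, the subunits form a frame whose joins are colimits that the tensor product respects. Their main theorem~\cite[Theorem~10.3]{eht} gives every \emph{stiff} braided monoidal category a universal locale-based completion, as well as completions under finite and under directed joins. Barbosa and Heunen~\cite[Section~13]{bh} dispensed with the braiding and replaced subunits by \emph{central idempotents}, but their completion also assumes stiffness.

Stiffness asks that tensoring idempotents with any object gives subobjects, and turns meets into intersections. This is a real restriction: it can fail for modules over a valuation ring. The notion of completion makes sense without it~\cite[Definition~10.2]{eht}, and the abstract of~\cite{eht} speaks of completing arbitrary monoidal categories. This article determines exactly when that is possible. The answer depends on which of the two notions of open set is used.

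For central idempotents no hypothesis is needed. Every monoidal category has all three completions, and their central idempotents form the free distributive lattice, preframe, and frame on the original ones (Theorem~\ref{thm:central}).

For subunits the same statement is false. The three completions exist or fail together, and they exist precisely when making the category stiff produces no subunits beyond an explicit class of \emph{forced} ones (Theorem~\ref{thm:subunits}). This condition holds for all stiff categories and for all categories whose central idempotents are monic, and it is decidable for finite categories. It fails for a firm symmetric monoidal category with four objects, and for a monoidal closed Grothendieck abelian category. What fails is only the uniqueness half of the universal property: the existence half can always be arranged.

The main difficulty is that making a category stiff both identifies morphisms and adds new ones, so that it might change the idempotents altogether. We show that it does not (Theorem~\ref{thm:rigidity}). The tool is the \emph{fibre} of a monoidal category at a filter of idempotents. It is obtained from the stalk of~\cite{bh} by collapsing an ideal to zero, as in the Rees quotient of a semigroup~\cite{rees}. Fibres are always stiff, so stiffening leaves them alone, and together they detect isomorphisms.

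Frames of idempotents also occur in tensor triangular geometry~\cite{bks}, and Aoki~\cite{aoki} obtains one from any presentably symmetric monoidal $\infty$-category. There the necessary colimits are given in advance, and stiffness plays no role. Here the task is to adjoin joins and nothing else.

\subsubsection*{Structure of article}

Section~\ref{sec:idempotents} recalls central idempotents, and treats the two settings at once by marking a semilattice of them. Section~\ref{sec:stiffening} makes a marked category stiff in a universal way, and Section~\ref{sec:fibres} uses fibres to prove rigidity. Section~\ref{sec:joins} adjoins joins, adapting the broad presheaves of~\cite{eht} to arbitrary markings. Sections~\ref{sec:central} and~\ref{sec:subunits} prove the two completion theorems. Section~\ref{sec:examples} gives examples on both sides of the criterion.

\subsubsection*{Further directions}

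Like those of~\cite{eht,bh}, our completions are free, and need not preserve joins that already exist. It would be useful to know whether rigidity persists when some joins are prescribed. We also show that a category embeds fully faithfully in its completion only when it is stiff, but leave open when the functor is merely faithful.

\section{Idempotents}\label{sec:idempotents}

Categories are small, with large examples regarded as small in a larger universe. Monoidal functors are strong, and coherence isomorphisms are left out of the notation. An idempotent named $s$ has domain $S$. Sections~\ref{sec:idempotents} to~\ref{sec:central} may be read in three ways: with all monoidal categories and functors plain, all braided, or all symmetric.

\begin{definition}\label{def:central}
A morphism $u \colon U \to I$ in a monoidal category is a \emph{central idempotent} when $u \otimes A \otimes U$ and $U \otimes A \otimes u$ are invertible for all objects $A$. An object $A$ \emph{restricts to} $u$ when $u \otimes A$ is invertible. A morphism $A \to B$ \emph{restricts to} $u$ when it factors through $u \otimes B$.
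\end{definition}

The following facts are known~\cite{bd,eht,bh}; we derive them from this form of the definition.

\begin{lemma}\label{lem:basic}
Let $u$ and $v$ be central idempotents in $\cat{C}$.
\begin{enumerate}
\item[(a)] There is a natural isomorphism $\sigma_A \colon U \otimes A \to A \otimes U$ satisfying $(A \otimes u) \circ \sigma_A = u \otimes A$.
\item[(b)] The objects that restrict to $u$ include $U$, and are closed under retracts and under tensoring with any object on either side.
\item[(c)] If $A$ restricts to $u$, then composition with $u \otimes B$ is a bijection $\cat{C}(A,U \otimes B) \to \cat{C}(A,B)$.
\item[(d)] If $u$ factors through an object that restricts to $v$, then $U$ restricts to $v$.
\item[(e)] The morphism $u \otimes v$ is a central idempotent, and an object restricts to it if and only if it restricts to both $u$ and $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
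For (a), take $\sigma_A = (u \otimes A \otimes U) \circ (U \otimes A \otimes u)^{-1}$. Thus $u \otimes A$ is invertible exactly when $A \otimes u$ is, which gives closure under tensoring in (b). Closure under retracts follows from naturality of $u \otimes (-)$.

In (c), a preimage of $f$ is $(U \otimes f) \circ (u \otimes A)^{-1}$. Suppose $(u \otimes B) \circ g = (u \otimes B) \circ g'$. Tensoring with $U$ and cancelling the isomorphism $U \otimes u \otimes B$ gives $U \otimes g = U \otimes g'$. Hence $g \circ (u \otimes A) = g' \circ (u \otimes A)$, and so $g=g'$.

For (d), if $u$ factors through $Y$, then the isomorphism $U \otimes u$ factors through $U \otimes Y$. So $U$ is a retract of $U \otimes Y$, and (b) applies.

For (e), if $A$ restricts to $u$ and $v$, then $u \otimes v \otimes A$ and $A \otimes u \otimes v$ are invertible. Together with (b) this makes $u \otimes v$ a central idempotent. Conversely, if $A$ restricts to $u \otimes v$, then $A \simeq U \otimes V \otimes A$ restricts to both.
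\end{proof}

By (b) and (c), a morphism restricts to $u$ precisely when it factors through an object that does. Write $u \leq v$ when $u$ factors through $v$. By (c) and (d) this means that $U$ restricts to $v$, and the \emph{comparison morphism} $U \to V$ over $I$ is then unique. Identifying $u$ and $v$ when $u \leq v \leq u$ gives a semilattice $\ZI(\cat{C})$, with $u \wedge v = u \otimes v$ and top element $1$. Central idempotents with isomorphic domains are equal in $\ZI(\cat{C})$.

\begin{remark}\label{rem:braided}
In~\cite{bh} a central idempotent is a morphism $u$ with $u \otimes U = U \otimes u$ invertible, together with a half-braiding satisfying the equation in (a). Such a morphism satisfies Definition~\ref{def:central}. Conversely, uniqueness in (c) shows that $u \otimes U = U \otimes u$ and that $\sigma$ is a half-braiding.

In a braided category $u$ is a central idempotent as soon as $u \otimes U$ is invertible, so monoidal functors between braided categories preserve central idempotents. The \emph{subunits} of~\cite{eht} are the monic central idempotents. They form a subset $\ISub(\cat{C}) \subseteq \ZI(\cat{C})$, and $\cat{C}$ is \emph{firm} when this subset is closed under meets.
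\end{remark}

\begin{definition}
A \emph{marked category} is a monoidal category $\cat{C}$ with a subsemilattice $L \subseteq \ZI(\cat{C})$ containing $1$. A \emph{marked functor} is a monoidal functor that sends marked idempotents to marked idempotents. A marked category is \emph{stiff} when, for all $s,t \in L$:
\begin{itemize}
\item $s \otimes X$ is monic for every object $X$;
\item every morphism that restricts to $s$ and to $t$ restricts to $s \wedge t$.
\end{itemize}
\end{definition}

Equivalently, all squares
\[\begin{tikzcd}
S \otimes T \otimes X \rar \dar & T \otimes X \dar \\
S \otimes X \rar & X
\end{tikzcd}\]
with $s,t \in L$ are pullbacks, the case $s=t$ giving the first condition.

We handle several kinds of joins together. Let $\kappa$ be one of the four properties `principal', `finitely generated', `nonempty and directed', and `arbitrary' of downsets in a semilattice $L$. Write $\Dn_\kappa(L)$ for the semilattice of $\kappa$-downsets under intersection. It is respectively $L$ itself and the free distributive lattice, preframe, and frame on $L$; see~\cite[Section~9]{eht}. In each case the image of a $\kappa$-downset under a monotone map generates a $\kappa$-downset, and the union of a $\kappa$-downset of $\Dn_\kappa(L)$ lies in $\Dn_\kappa(L)$.

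\begin{definition}\label{def:joins}
A marked category has \emph{$\kappa$-joins} when each $D \in \Dn_\kappa(L)$ has a supremum $\bigvee D$ in $L$, and for each object $X$ the morphisms $S \otimes X \to (\bigvee D) \otimes X$ form a colimit over the poset $D$. A \emph{morphism} of such categories is a marked functor that preserves these suprema. A marked category is \emph{$\kappa$-complete} when it is stiff and has $\kappa$-joins.
\end{definition}

Restricting a diagram along a final functor does not change its colimit~\cite[IX.3]{maclane}. We will use this repeatedly in the following form.

\begin{lemma}\label{lem:final}
Let $P$ be a poset with binary meets, and let $\varphi \colon P \to L$ preserve them. Then $\varphi \colon P \to \downset \varphi(P)$ is final.
\end{lemma}
\begin{proof}
For $s \in \downset\varphi(P)$, the poset $\{p \mid s \leq \varphi(p)\}$ is nonempty and closed under binary meets, and hence connected.
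\end{proof}

In particular, morphisms preserve the colimits of Definition~\ref{def:joins}.

A monoidal category is stiff, or $\kappa$-complete, \emph{for central idempotents} when it is so under the marking $\ZI$. A braided one is so \emph{for subunits} when it is firm and has the property under the marking $\ISub$. For subunits, the four kinds of completeness are the notions of stiffness, universal finite joins, universal directed joins, and being locale-based of~\cite[Section~7]{eht}. The diagrams used there are indexed by subsets closed under binary meets, and contain all morphisms $S \otimes X \to T \otimes X$ over $X$. Neither difference affects cocones, by Lemma~\ref{lem:final} and because any such morphism makes $S \otimes T \otimes X \to S \otimes X$ invertible.

\begin{definition}\label{def:completion}
A \emph{$\kappa$-completion of $\cat{C}$ for central idempotents} is a monoidal functor $z \colon \cat{C} \to \cat{D}$ that preserves central idempotents, into a category that is $\kappa$-complete for central idempotents, with the following property. For any other such category $\cat{E}$, precomposition with $z$ is an equivalence from the category of morphisms $\cat{D} \to \cat{E}$ to the category of monoidal functors $\cat{C} \to \cat{E}$ that preserve central idempotents. The arrows on both sides are monoidal natural transformations.

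For braided $\cat{C}$, a \emph{$\kappa$-completion for subunits} is defined in the same way, with subunits and braided functors throughout.
\end{definition}

In~\cite[Definition~10.2]{eht} factorisations through $z$ are required to hold on the nose. All extensions of functors constructed below can be chosen to do so, and our results, positive and negative, hold for that reading too.

\section{Stiffening}\label{sec:stiffening}

This section makes a marked category $(\cat{C},L)$ stiff without changing its objects. Call a strict monoidal functor $p \colon \cat{C} \to \cat{B}$ a \emph{model} when it is the identity on objects and $(\cat{B},p(L))$ is stiff. If $g \colon A \to X$ in $\cat{B}$ restricts to $s \in L$, write $g^s \colon A \to S \otimes X$ for its \emph{lift}, the unique morphism with $(s \otimes X) \circ g^s = g$.

\begin{lemma}\label{lem:words}
Given a model $p$, let $\cat{B}^\circ$ be the least set of morphisms of $\cat{B}$ that contains the identities and is closed under lifts and under $g \mapsto p(f) \circ g$ for $f$ in $\cat{C}$. Then $\cat{B}^\circ$ is a monoidal subcategory, and $\cat{C} \to \cat{B}^\circ$ is a model. Each of its morphisms is the last term of a sequence
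\begin{equation}\label{eq:word}
g_0 = p(f_0), \qquad g_i = p(f_i) \circ g_{i-1}^{s_i} \quad (1 \leq i \leq n),
\end{equation}
with $f_i$ in $\cat{C}$ and $s_1 > \dots > s_n$ in $L$.
\end{lemma}
\begin{proof}
Uniqueness of lifts gives
\[
g^s \circ h = (g \circ h)^s, \qquad g^s \otimes Y = (g \otimes Y)^s, \qquad Y \otimes g^s = p(\sigma_Y \otimes X) \circ (Y \otimes g)^s.
\]
By induction on $g$, therefore, $\cat{B}^\circ$ is closed under composition and under tensoring with objects. It is stiff because it is closed under lifts.

It remains to see that morphisms of the form~\eqref{eq:word} are closed under lifts. Let $g_n$ restrict to $s$. The case $n=0$ is clear. If $n>0$, then $g_n$ also restricts to $s_n$, and hence to $t = s \wedge s_n$. As $g_n^s$ is $g_n^t$ followed by a morphism from $\cat{C}$, it suffices to treat $g_n^t$. If $t < s_n$, lengthen the sequence by one step. If $t = s_n$, then $f_n$ has a lift $f'$ along $s_n$ in $\cat{C}$ by Lemma~\ref{lem:basic}(c), and $g_n^t = p(f') \circ g_{n-1}^{s_n}$.
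\end{proof}

This provides a solution set, so we can argue as in Freyd's adjoint functor theorem~\cite[V.6]{maclane}.

\begin{proposition}\label{prop:stiffening}
Every marked category has a model $q \colon \cat{C} \to \St(\cat{C})$ with $\St(\cat{C})^\circ = \St(\cat{C})$ such that, for each stiff marked category $\cat{E}$, precomposition with $q$ is an isomorphism between the categories of marked functors $\St(\cat{C}) \to \cat{E}$ and $\cat{C} \to \cat{E}$. If $\cat{C}$ is finite, then $\St(\cat{C})$ is finite and can be computed from $(\cat{C},L)$.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:words} bounds the size of models with $\cat{B}^\circ = \cat{B}$, so there is a set of representatives $\cat{B}_i$ for them up to isomorphism under $\cat{C}$. The homsets $\prod_i \cat{B}_i(A,B)$ define another model $\cat{B}$. Put $\St(\cat{C}) = \cat{B}^\circ$. For finite $\cat{C}$ the bound is finite and explicit, since $n \leq |L|$ in~\eqref{eq:word}. The $\cat{B}_i$ can then be listed, and the construction is a finite computation.

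Let $F \colon \cat{C} \to \cat{E}$ be marked. The homsets $\cat{E}(FA,FB)$, with tensor product transported along the structure isomorphisms of $F$, form a model $\cat{B}_F$ through which $F$ factors. Now $\cat{B}_F^\circ$ is isomorphic to some $\cat{B}_i$, and $\St(\cat{C}) \to \cat{B}_i \to \cat{B}_F \to \cat{E}$ extends $F$.

Finally, let $G,H \colon \St(\cat{C}) \to \cat{E}$ be marked, and let $\alpha \colon Gq \Rightarrow Hq$ be a monoidal natural transformation. If $\alpha$ is natural at $g \colon A \to X$, then it is natural at $g^s$, because the two sides of the naturality square agree after composing with the monomorphism $H(s \otimes X)$. By induction $\alpha$ is natural on all of $\St(\cat{C})$. Taking $\alpha$ to be the identity shows that extensions are unique.
\end{proof}

We call $\St(\cat{C})$, marked by $q(L)$, the \emph{stiffening} of $(\cat{C},L)$.

\begin{remark}\label{rem:chain}
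If $L$ is a chain, the second condition of stiffness is vacuous. The image of $q$ is then a model, so the identity of $\st@rt$\ignorespaces
\end{remark}

\section{Fibres}\label{sec:fibres}

To control the stiffening we need models that we can compute with. Call a monoidal category \emph{pointed} when it has zero morphisms, and any tensor product with a zero morphism is zero.

\begin{lemma}\label{lem:pointed}
A pointed marked category is stiff if each marked idempotent is invertible or has a zero object as its domain.
\end{lemma}
\begin{proof}
Each $s \otimes X$ is invertible or has a zero object as its domain, so is monic. The marking has at most two elements, so is a chain.
\end{proof}

Let $x \subseteq L$ be a filter, that is, an upward closed subsemilattice. Let $\Sigma_x$ consist of the composites $(s \otimes A) \circ \varphi$ with $s \in x$ and $\varphi$ invertible. By Lemma~\ref{lem:basic} this class is closed under composition and under tensoring with objects. As in~\cite[Proposition~5.4]{eht}, it admits a calculus of right fractions~\cite{gz}. Indeed, the Ore condition is naturality of $s \otimes (-)$, and if $f,g \colon A \to S \otimes B$ satisfy $(s \otimes B) \circ f = (s \otimes B) \circ g$, then $f \circ (s \otimes A) = g \circ (s \otimes A)$ by Lemma~\ref{lem:basic}(c).

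The localisation $\cat{C}[\Sigma_x^{-1}]$ is the \emph{stalk} at $x$; compare~\cite{bh}. Since $\Sigma_x$ is closed under tensoring, the stalk is monoidal and the functor into it is strict monoidal~\cite{day:localisation}. Its morphisms $A \to B$ have the form $f \circ (s \otimes A)^{-1}$ with $s \in x$, and two morphisms $A \to B$ of $\cat{C}$ become equal exactly when they agree after precomposing with some such $s \otimes A$. Consequently:
\begin{equation}\label{eq:stalk}
\cat{C}(A,B) \simeq \cat{C}[\Sigma_x^{-1}](A,B) \quad \text{if $A$ restricts to every $s \in x$.}
\end{equation}

Call a morphism of the stalk \emph{null} when it factors through an object that, in $\cat{C}$, restricts to some $t \in L \setminus x$. By Lemma~\ref{lem:basic}(b), any composite or tensor product with a null morphism is null. So the following makes sense.

\begin{definition}
The \emph{fibre} $\cat{C}_x$ is the pointed monoidal category with the objects of $\cat{C}$, whose morphisms $A \to B$ are the non-null ones of the stalk together with a new morphism $0$. Composites and tensor products are those of the stalk, with null results replaced by $0$.
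\end{definition}

In the fibre, elements of $x$ are invertible, and the other elements of $L$ have zero objects as domains. So $\cat{C} \to \cat{C}_x$ is a model by Lemma~\ref{lem:pointed}.

Each object $A$ determines a filter $x(A) = \{s \in L \mid A \text{ restricts to } s\}$. Call a morphism $A \to B$ \emph{fully supported} when it restricts to no element of $L \setminus x(A)$. Isomorphisms are fully supported by Lemma~\ref{lem:basic}(b), and central idempotents, marked or not, are so by Lemma~\ref{lem:basic}(d).

\begin{lemma}\label{lem:supported}
The functor $\cat{C} \to \cat{C}_{x(A)}$ maps the fully supported morphisms $A \to B$ bijectively onto the nonzero ones, and sends all other morphisms $A \to B$ to zero.
\end{lemma}
\begin{proof}
By~\eqref{eq:stalk} it suffices to show that $f \colon A \to B$ in $\cat{C}$ is null exactly when it restricts to some $t \in L \setminus x(A)$. One direction is clear. For the other, suppose that in the stalk $f$ factors as $h \colon A \to Y$ followed by $g \circ (s \otimes Y)^{-1}$, where $Y$ restricts to such a $t$ and $g$ lies in $\cat{C}$. By~\eqref{eq:stalk}, $(s \otimes Y)^{-1} \circ h$ comes from a morphism $h'$ of $\cat{C}$, and $f = g \circ h'$ holds in $\cat{C}$. So $f$ factors through $S \otimes Y$, which restricts to $t$.
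\end{proof}

\begin{proposition}\label{prop:fibres}
The functor $q \colon \cat{C} \to \St(\cat{C})$ is injective on $L$ and does not change the filters $x(A)$. For every filter $x$ it induces an isomorphism of fibres $q_x \colon \cat{C}_x \to \St(\cat{C})_x$.
\end{proposition}
\begin{proof}
Because the fibre is a model, $\cat{C} \to \cat{C}_x$ extends to $\pi_x \colon \St(\cat{C}) \to \cat{C}_x$. If $q(t \otimes A)$ were invertible for some $t \in L \setminus x(A)$, then $A \simeq T \otimes A$ would be a zero object of $\cat{C}_{x(A)}$. But its identity is nonzero by Lemma~\ref{lem:supported}. So $x(A)$ is unchanged. Taking $A=S$ shows that $q(s) \leq q(t)$ implies $s \leq t$, and we may identify $L$ with $q(L)$.

Now $q$ preserves $\Sigma_x$ and null morphisms, so it induces a functor $q_x$ that preserves zero morphisms. The functor $\pi_x$ inverts $\Sigma_x$, and sends objects that restrict to an element of $L \setminus x$ to zero objects. It therefore induces a functor $\St(\cat{C})_x \to \cat{C}_x$, which is left inverse to $q_x$. Thus $q_x$ is faithful.

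The image of $q_x$ is a subcategory containing all zero morphisms, and the inverses of $s \otimes X$ for $s \in x$. To see that $q_x$ is full, it thus suffices that this subcategory contains the image of each morphism of $\St(\cat{C})$. This follows by induction on~\eqref{eq:word}: in the fibre, a lift $g^s$ equals $(s \otimes X)^{-1} \circ g$ if $s \in x$, and is zero if $s \notin x$.
\end{proof}

\begin{theorem}[Rigidity]\label{thm:rigidity}
For every marked category, the functor $q \colon \cat{C} \to \St(\cat{C})$:
\begin{itemize}
\item reflects isomorphisms, and is bijective on isomorphisms $A \to B$;
\item is bijective on central idempotents $U \to I$ for each object $U$, and induces an isomorphism $\ZI(\cat{C}) \simeq \ZI(\St(\cat{C}))$.
\end{itemize}
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:supported} to both categories. By Proposition~\ref{prop:fibres}, $q(f)$ is fully supported if and only if $f$ is, and $q$ is a bijection on fully supported morphisms $A \to B$.

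An isomorphism of $\St(\cat{C})$ and its inverse are fully supported, so they have unique preimages $f$ and $f'$. Identities also have unique preimages, so $f' \circ f$ and $f \circ f'$ are identities. This proves the first claim.

A central idempotent of $\St(\cat{C})$ is fully supported, so it is $q(u)$ for a unique $u$. As $q$ reflects isomorphisms, $u$ satisfies Definition~\ref{def:central}. Conversely, $q$ preserves central idempotents, being the identity on objects. It preserves and reflects their order, because $u \leq v$ means that $v \otimes U$ is invertible.
\end{proof}

\section{Joins}\label{sec:joins}

Next we adjoin joins. For stiff categories marked by all their subunits or central idempotents, the results of this section are due to~\cite[Sections~9 and~10]{eht} and~\cite[Section~13]{bh}. We need them for other markings, so we give proofs. We use only that Day convolution makes $\Psh = [\cat{C}\op,\cat{Set}]$ monoidal (braided, symmetric), with a tensor product that preserves colimits in each variable, and makes the Yoneda embedding $y$ monoidal (braided, symmetric)~\cite{day:convolution,imkelly}.

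For a downset $D \subseteq L$ and an object $X$, put
\[
\widehat{D} = \colim_{s \in D} y(S), \qquad \broad{D}{X} = \widehat{D} \otimes y(X) \simeq \colim_{s \in D} y(S \otimes X),
\]
and let $e_D \colon \widehat{D} \to y(I)$ be induced by the morphisms $y(s)$. Note that $e_{\downset s} = y(s)$.

\begin{lemma}\label{lem:downsets}
Each $e_D$ is a central idempotent of $\Psh$. The map $D \mapsto e_D$ is injective and preserves finite meets.
\end{lemma}
\begin{proof}
Let $s \in D$, and let $Y$ restrict to $s$. The diagram $t \mapsto T \otimes Y$ on $D$ factors, up to isomorphism over $Y$, through the map $t \mapsto t \wedge s$ onto $\downset s$. That map is final by Lemma~\ref{lem:final}, and $\downset s$ has a top element, so $e_D \otimes y(Y)$ is invertible. Take $Y = A \otimes S$ and pass to colimits in $A$ and $s$ to see that $e_D \otimes P \otimes \widehat{D}$ is invertible for every presheaf $P$. The other half of Definition~\ref{def:central} is symmetric.

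Meets are preserved because $\wedge \colon D \times D' \to D \cap D'$ is final. Suppose $e_D \leq e_{D'}$ and $s \in D$. Then $y(s)$ factors through $e_{D'}$. As colimits of presheaves are pointwise, $s$ factors through some $t \in D'$, so $s \in D'$.
\end{proof}

It follows that $\broad{D}{X} \otimes \broad{D'}{X'} \simeq \broad{D \cap D'}{X \otimes X'}$. The presheaves isomorphic to some $\broad{D}{X}$ with $D \in \Dn_\kappa(L)$ therefore form an essentially small full monoidal subcategory $\Jn_\kappa(\cat{C})$ of $\Psh$. We mark it by the corresponding $e_D$, so that its marking is isomorphic to $\Dn_\kappa(L)$, and $y \colon \cat{C} \to \Jn_\kappa(\cat{C})$ is a marked functor.

\begin{proposition}\label{prop:complete}
The marked category $\Jn_\kappa(\cat{C})$ has $\kappa$-joins, given by unions. It is stiff if $\cat{C}$ is.
\end{proposition}
\begin{proof}
Let $\mathcal{D}$ be a $\kappa$-downset of $\Dn_\kappa(L)$, with union $D_0$. The pairs $(D,s)$ with $s \in D \in \mathcal{D}$ form a poset with binary meets, whose projection onto $D_0$ is final by Lemma~\ref{lem:final}. Hence
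\[
\colim_{D \in \mathcal{D}} \widehat{D} \simeq \colim_{(D,s)} y(S) \simeq \widehat{D_0}
\]
in $\Psh$, and tensoring preserves this colimit.

Suppose $\cat{C}$ is stiff. For $s,t \in D$, two morphisms $A \to S \otimes X$ and $A \to T \otimes X$ with the same composite to $X$ come from a single $A \to S \otimes T \otimes X$. So $\broad{D}{X}$ is the subpresheaf of $y(X)$ of morphisms that restrict to some element of $D$; this is a \emph{broad} presheaf in the sense of~\cite{eht}. The stiffness square for $e_D$, $e_{D'}$, and $\broad{E}{X}$ thus consists of inclusions. It is a pullback because
\[
\broad{D \cap E}{X} \cap \broad{D' \cap E}{X} = \broad{D \cap D' \cap E}{X},
\]
by the second condition of stiffness in $\cat{C}$.
\end{proof}

\begin{proposition}\label{prop:nonew}
If $L = \ZI(\cat{C})$, then the marking of $\Jn_\kappa(\cat{C})$ consists of all its central idempotents. If $\cat{C}$ is braided and stiff with $L = \ISub(\cat{C})$, then the marking of $\Jn_\kappa(\cat{C})$ consists of exactly its subunits.
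\end{proposition}
\begin{proof}
Let $e \colon P \to y(I)$ be a central idempotent, with $P = \broad{D}{X}$. For $s \in D$, the coprojection $y(S \otimes X) \to P$ is isomorphic over $P$ to $y(s) \otimes P$. Its composite with $e$ therefore represents $y(s) \wedge e$. As $y$ is full, faithful, and monoidal, this composite is $y(u_s)$ for a central idempotent $u_s \colon S \otimes X \to I$ of $\cat{C}$, and $s \mapsto u_s$ preserves binary meets.

In the first case $u_s \in L$ trivially. In the second case, marked idempotents and the morphisms $y(s) \otimes P$ are monic by Proposition~\ref{prop:complete}. So if $e$ is monic then so is $u_s$, and again $u_s \in L$. Either way $P$ is the colimit of the images of the $u_s$ and their comparison morphisms. Lemma~\ref{lem:final} gives $e = e_{D'}$ for the $\kappa$-downset $D' = \downset\{u_s \mid s \in D\}$.
\end{proof}

\begin{proposition}\label{prop:free}
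If $\cat{E}$ is a marked category with $\kappa$-joins, then precomposition with $y$ is an equivalence from morphisms $\Jn_\kappa(\cat{C}) \to \cat{E}$ to marked functors $\cat{C} \to \cat{E}$.
\end{proposition}
\begin{proof}
Call the colimits $\broad{D}{X} \simeq \colim_{s \in D} y(S \otimes X)$ \emph{basic}. If a functor $G \colon \Jn_\kappa(\cat{C}) \to \cat{E}$ preserves them, then the canonical map
\[
\cat{E}(GP,Y) \to \Psh\big(P,\cat{E}(Gy(-),Y)\big)
\]
is bijective, since it is so for representable $P$ and both sides turn basic colimits into limits. So $G$ is the left Kan extension of $Gy$, and every natural transformation $Gy \Rightarrow Hy$ extends uniquely to one $G \Rightarrow H$. Working one variable at a time, the same holds for functors of several variables that preserve basic colimits in each.

A morphism preserves basic colimits by Lemma~\ref{lem:final}, because $e_D$ is the join of the $y(s)$ with $s \in D$. Hence monoidal natural transformations between restrictions of morphisms extend uniquely, and the extensions are monoidal by uniqueness in two variables. Thus precomposition is full and faithful.

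Let $F \colon \cat{C} \to \cat{E}$ be marked. For $P = \broad{D}{X}$, the functor
\[
Y \mapsto \Psh\big(P,\cat{E}(F(-),Y)\big) \simeq \lim\nolimits_{s \in D} \cat{E}(FS \otimes FX,Y)
\]
is represented by $\overline{F}P = (\bigvee F(D)) \otimes FX$, by Lemma~\ref{lem:final}. This defines a functor $\overline{F}$ extending $F$, which preserves every colimit in $\Jn_\kappa(\cat{C})$ that is also a colimit in $\Psh$. Both $\overline{F}P \otimes \overline{F}Q$ and $\overline{F}(P \otimes Q)$ preserve basic colimits in each variable: the former by Definition~\ref{def:joins} and Lemma~\ref{lem:basic}(a), the latter because Day convolution is cocontinuous. So the structure isomorphisms of $F$ extend uniquely to $\overline{F}$. By uniqueness they are coherent, and respect any braiding. Finally $\overline{F}(e_D) = \bigvee F(D)$, so $\overline{F}$ is marked and preserves $\kappa$-joins.
\end{proof}

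\section{Completions for central idempotents}\label{sec:central}

We can now remove stiffness from the completion theorem for central idempotents.

\begin{theorem}\label{thm:central}
Let $\cat{C}$ be any monoidal category, marked by $\ZI(\cat{C})$. For each $\kappa$, the composite
\[
z \colon \cat{C} \xrightarrow{\;q\;} \St(\cat{C}) \xrightarrow{\;y\;} \Jn_\kappa(\St(\cat{C}))
\]
is a $\kappa$-completion for central idempotents. Moreover:
\begin{itemize}
\item the central idempotents of the completion form $\Dn_\kappa(\ZI(\cat{C}))$;
\item $z$ reflects isomorphisms, and is bijective on isomorphisms $A \to B$;
\item $z$ is full and faithful if and only if $\cat{C}$ is stiff for central idempotents.
\end{itemize}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:rigidity}, the marking of $\St(\cat{C})$ is isomorphic to $\ZI(\cat{C})$ and contains all its central idempotents. By Propositions~\ref{prop:complete} and~\ref{prop:nonew}, $\Jn_\kappa(\St(\cat{C}))$ is then $\kappa$-complete for central idempotents, and these form $\Dn_\kappa(\ZI(\cat{C}))$. The universal property is the composite of those in Propositions~\ref{prop:stiffening} and~\ref{prop:free}.

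The claim on isomorphisms follows from Theorem~\ref{thm:rigidity}, as $y$ is full and faithful. If $\cat{C}$ is stiff then $q$ is an isomorphism. Conversely, if $z$ is full and faithful then it reflects pullbacks, so $\cat{C}$ is stiff.
\end{proof}

\begin{remark}
One may also drop stiffness from the conclusion, and ask only that joins be colimits respected by the tensor product, as in~\cite{aoki}. Propositions~\ref{prop:complete} to~\ref{prop:free} show that $\Jn_\kappa(\cat{C})$ is then the universal solution. Every monoidal category embeds in it fully faithfully, and its central idempotents again form $\Dn_\kappa(\ZI(\cat{C}))$.
\end{remark}

\section{Completions for subunits}\label{sec:subunits}

From now on all monoidal categories and functors are braided; the symmetric reading works equally well. Although stiffening creates no central idempotents, it may turn some into subunits. A morphism out of the completion would have to preserve these, whereas a functor out of $\cat{C}$ need not. We first single out the idempotents for which this causes no trouble.

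\begin{definition}
A central idempotent $u$ is \emph{forced} when there are subunits $s_1,\dots,s_n$ such that $u \leq s_1 \wedge \dots \wedge s_n$ and the comparison morphism $U \to S_1 \otimes \dots \otimes S_n$ is split monic. Write $\Frc(\cat{C})$ for the set of forced idempotents.
\end{definition}

\begin{lemma}\label{lem:forced}
Let $\cat{C}$ be a braided monoidal category.
\begin{enumerate}
\item[(a)] $\Frc(\cat{C})$ is a subsemilattice of $\ZI(\cat{C})$ containing $\ISub(\cat{C})$, and equals $\ISub(\cat{C})$ when $\cat{C}$ is firm.
\item[(b)] If $u \leq s$ with $s$ forced and $U \to S$ split monic, then $u$ is forced.
\item[(c)] A monoidal functor from $\cat{C}$ to a firm category preserves subunits if and only if it sends forced idempotents to subunits.
\end{enumerate}
\end{lemma}
\begin{proof}
Split monomorphisms are closed under composition and tensor products, and are preserved by all functors. In a firm category, finite meets of subunits are monic.
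\end{proof}

For the rest of this section, mark $\cat{C}$ by $L = \Frc(\cat{C})$, and let $q \colon \cat{C} \to \St(\cat{C})$ be the stiffening. The next lemma justifies the name: any other idempotent is non-monic in some stiff category under $\cat{C}$.

\begin{lemma}\label{lem:witness}
For each $u \in \ZI(\cat{C}) \setminus L$ there is a marked functor $k_u \colon \cat{C} \to \cat{K}_u$ into a stiff marked category such that $k_u(u)$ is not monic.
\end{lemma}
\begin{proof}
Put $x = x(U)$. We claim that $u$ is not split monic in the fibre $\cat{C}_x$. The identity of $U$ is nonzero there by Lemma~\ref{lem:supported}, so a retraction of $u$ would be one in the stalk, say $r \circ s^{-1}$ with $s \in x$ and $r \colon S \to U$ in $\cat{C}$. The comparison morphism $m \colon U \to S$ would then satisfy $r \circ m = 1_U$ in the stalk, and hence in $\cat{C}$ by~\eqref{eq:stalk}. By Lemma~\ref{lem:forced}(b) this contradicts $u \notin L$.

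The fibre is a monoidal category enriched in pointed sets. Day convolution makes the category of enriched functors $\cat{C}_x \to \cat{Set}_*$ pointed and braided, and makes $A \mapsto \cat{C}_x(A,-)$ a braided monoidal functor on $\cat{C}_x\op$ that preserves zero morphisms~\cite{day:convolution,imkelly}. Let $c \colon \cat{C}_x(U,-) \to P$ collapse the image of $(-) \circ u \colon \cat{C}_x(I,-) \to \cat{C}_x(U,-)$ to the base point. By the claim $c(1_U) \neq 0$.

Let $\cat{K}_u$ be the opposite of a small full monoidal subcategory containing $P$ and the representables. Let $k_u(A) = \cat{C}_x(A,-)$, and mark $\cat{K}_u$ by $k_u(L)$. It is stiff by Lemma~\ref{lem:pointed}. In it $c$ becomes a nonzero morphism $P \to k_u(U)$ whose composite with $k_u(u)$ is zero.
\end{proof}

We now adjoin all these witnesses to $\St(\cat{C})$. Giving them a positive degree prevents them from contributing idempotents of their own.

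\begin{proposition}\label{prop:cover}
There are a category $\cat{C}^\sharp$ that is stiff for subunits, and monoidal functors
\[
\cat{C} \xrightarrow{\;i\;} \cat{C}^\sharp \xrightarrow{\;r\;} \St(\cat{C}),
\]
such that $r \circ i = q$ and $\ISub(\cat{C}^\sharp) = i(L)$.
\end{proposition}
\begin{proof}
Let $\cat{K}$ be the product of the categories $\cat{K}_u$, and $k \colon \cat{C} \to \cat{K}$ the induced functor. Then $k(u)$ is not monic for any $u \in \ZI(\cat{C}) \setminus L$. Regard $(\mathbb{N},+,0)$ as a symmetric monoidal category with one morphism $n \to m$ whenever $n \geq m$. Define
\[
i \colon \cat{C} \to \St(\cat{C}) \times \cat{K} \times \mathbb{N}, \qquad i(A) = (qA,kA,0).
\]
Let $\cat{C}^\sharp$ be the full monoidal subcategory of objects that are isomorphic to some $i(A)$ or have positive last coordinate, and let $r$ be the first projection. The marking $i(L)$ of $\cat{C}^\sharp$ is stiff, because the relevant squares are pullbacks in each coordinate. In particular $i(L)$ consists of subunits.

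Conversely, let $e$ be a subunit of $\cat{C}^\sharp$. The last coordinate $n$ of its domain satisfies $n+n=n$, so we may assume that the domain is $i(U)$ for some object $U$. By Theorem~\ref{thm:rigidity}, $r(e) = q(u)$ for a central idempotent $u \colon U \to I$. As $e$ and $i(u)$ have the same domain, they are equal in $\ZI(\cat{C}^\sharp)$, so $i(u)$ is monic. If $u \notin L$, there would be distinct $a,b \colon P \to k(U)$ with $k(u) \circ a = k(u) \circ b$. Paired with the identity of $qU$, they would give distinct morphisms $(qU,P,1) \to i(U)$ with the same composite with $i(u)$. Hence $u \in L$.
\end{proof}

This already gives the existence half of the universal property for every category.

\begin{corollary}\label{cor:weak}
The category $\Jn_\kappa(\cat{C}^\sharp)$ is $\kappa$-complete for subunits, and $y \circ i$ preserves subunits. Every subunit-preserving monoidal functor from $\cat{C}$ to a category that is $\kappa$-complete for subunits is $y \circ i$ followed by some morphism.
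\end{corollary}
\begin{proof}
The first statement follows from Propositions~\ref{prop:complete}, \ref{prop:nonew}, and~\ref{prop:cover}. A functor $F$ as in the second is marked by Lemma~\ref{lem:forced}(c), so $F = F' \circ q$ for a marked $F'$. Extend the marked functor $F' \circ r$ by Proposition~\ref{prop:free}.
\end{proof}

\begin{theorem}\label{thm:subunits}
For any braided monoidal category $\cat{C}$ and any $\kappa$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\cat{C}$ has a $\kappa$-completion for subunits;
\item[(b)] every central idempotent of $\cat{C}$ that becomes monic in $\St(\cat{C})$ is forced.
\end{enumerate}
In that case the completion is $y \circ q \colon \cat{C} \to \Jn_\kappa(\St(\cat{C}))$, and its subunits form $\Dn_\kappa(\Frc(\cat{C}))$. This functor reflects isomorphisms, and is full and faithful if and only if $\cat{C}$ is stiff for subunits.
\end{theorem}
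\begin{proof}
Assume (b). By Theorem~\ref{thm:rigidity}, the marking $q(L) \simeq L$ of $\St(\cat{C})$ consists of exactly its subunits. By Propositions~\ref{prop:complete} and~\ref{prop:nonew}, $\Jn_\kappa(\St(\cat{C}))$ is $\kappa$-complete for subunits, and these form $\Dn_\kappa(L)$. The universal property follows from Lemma~\ref{lem:forced}(c) and Propositions~\ref{prop:stiffening} and~\ref{prop:free}. The last claims follow as in Theorem~\ref{thm:central}, since by Lemma~\ref{lem:forced}(a) the marking $L$ is stiff exactly when $\cat{C}$ is stiff for subunits.

Assume (a), and let $z \colon \cat{C} \to \cat{D}$ be a completion. Mark $\cat{D}$ by its subunits, and consider three morphisms of marked categories with $\kappa$-joins:
\[\begin{tikzcd}[column sep=large]
& \cat{C} \arrow[dl,"z"'] \arrow[d,"yi"'] \arrow[dr,"yq"'] \arrow[drr,bend left=12,"z"] & & \\
\cat{D} \arrow[r,"G"'] & \Jn_\kappa(\cat{C}^\sharp) \arrow[r,"R"'] & \Jn_\kappa(\St(\cat{C})) \arrow[r,"H"'] & \cat{D}
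\end{tikzcd}\]
Here $G$ comes from the universal property of $z$ and Corollary~\ref{cor:weak}, $R$ extends $y \circ r$ by Proposition~\ref{prop:free}, and $H$ extends $z$ by Propositions~\ref{prop:stiffening} and~\ref{prop:free}. All triangles commute up to monoidal natural isomorphism. The third category may have unmarked subunits, but each functor preserves the markings, so $HRG$ preserves subunits and their $\kappa$-joins. As $HRGz \simeq z$, uniqueness gives $HRG \simeq 1_{\cat{D}}$. In particular $RG$ is faithful, and so reflects monomorphisms.

Let $u$ be a central idempotent with $q(u)$ monic. Then $RGz(u) \simeq yq(u)$ is monic, because the Yoneda embedding preserves monomorphisms. So $z(u)$ is a subunit of $\cat{D}$. As $G$ preserves subunits, $yi(u) \simeq Gz(u)$ is monic, and hence so is $i(u)$. By Proposition~\ref{prop:cover}, $i(u) = i(s)$ in $\ZI(\cat{C}^\sharp)$ for some $s \in L$. Applying $r$ and Theorem~\ref{thm:rigidity} gives $u=s$, so $u$ is forced.
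\end{proof}

When $\cat{C}$ is stiff for subunits, $q$ is an isomorphism and (b) is trivial, so we recover~\cite[Theorem~10.3]{eht}.

\begin{corollary}\label{cor:criterion}
A braided monoidal category has either all four completions for subunits or none. It has them whenever all its central idempotents are monic. For finite categories it is decidable whether they exist.
\end{corollary}
\begin{proof}
Condition (b) does not mention $\kappa$, and holds when $\ZI(\cat{C}) = \ISub(\cat{C})$. For finite categories it is a finite check by Proposition~\ref{prop:stiffening}.
\end{proof}

\section{Examples}\label{sec:examples}

This section shows that the condition of Theorem~\ref{thm:subunits} is strictly weaker than stiffness, and that it can fail.

\subsection*{Valuation rings}

The description of idempotents in the next proof is familiar from almost ring theory~\cite{gabberramero}.

\begin{proposition}
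The category of modules over a valuation domain $V$ has a locale-based completion. It is not stiff if the maximal ideal satisfies $\mathfrak{m} = \mathfrak{m}^2 \neq 0$.
\end{proposition}
\begin{proof}
Let $u \colon U \to V$ be a central idempotent, with image $\mathfrak{a}$ and kernel $K$. Surjectivity of $u \otimes U$ gives $U = \mathfrak{a}U$, and hence $\mathfrak{a} = \mathfrak{a}^2$. The equation $u \otimes U = U \otimes u$ gives $\mathfrak{a}K=0$. Therefore $K \otimes U = 0 = \mathfrak{a} \otimes K$, and right exactness gives $U \simeq U \otimes U \simeq \mathfrak{a} \otimes \mathfrak{a}$ over $V$. Ideals of $V$ are flat, so $u$ is monic, and Corollary~\ref{cor:criterion} applies.

If $\mathfrak{m} = \mathfrak{m}^2$, then $\mathfrak{m}$ is a subunit by flatness. For $0 \neq a \in \mathfrak{m}$, tensoring it with $V/aV$ gives the map $\mathfrak{m}/a\mathfrak{m} \to V/aV$, which kills the nonzero class of $a$.
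\end{proof}

\subsection*{A category with four objects}

Order four symbols as $U < X < T < I$. Make them a commutative monoid with unit $I$ by setting $T \otimes T = T$, and $A \otimes B = U$ for all other $A,B \neq I$. This multiplication is monotone. Let $\cat{Q}$ be the pointed strict symmetric monoidal category obtained from this ordered monoid by adding a zero morphism to each homset. Its nonzero morphisms are the $\iota_{AB} \colon A \to B$ for $A \leq B$.

Form $\cat{F}$ from $\cat{Q}$ by adding one more morphism $a \colon I \to U$. Declare the composite of $a$ with any non-identity morphism to be zero, and likewise its tensor product with any morphism other than $1_I$.
\[\begin{tikzcd}
U \rar & X \rar & T \rar & I \arrow[lll,bend left=25,"a"]
\end{tikzcd}\]
Both operations are associative, because a composite is an identity only if both factors are, and a tensor product is $1_I$ only if both factors are. For the interchange law $(f \circ f') \otimes (g \circ g') = (f \otimes g) \circ (f' \otimes g')$, we may assume by symmetry that one of $f$ and $f'$ is $a$. Both sides equal $a$ if the other is an identity and $g = g' = 1_I$. Otherwise both are zero, since $1_I$ is the only nonzero morphism of $\cat{Q}$ with domain $I$. So $\cat{F}$ is a strict symmetric monoidal category.

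\begin{theorem}\label{thm:counterexample}
The category $\cat{F}$ is firm, but has no locale-based completion, nor any other $\kappa$-completion for subunits. Every braided monoidal category with at most three isomorphism classes of objects has all these completions.
\end{theorem}
\begin{proof}
The only isomorphisms of $\cat{F}$ are identities, so its central idempotents are $u = \iota_{UI}$, $t = \iota_{TI}$, and $1$. Each homset into $T$ has at most one nonzero element, whose composite with $t$ is nonzero, so $t$ is monic. But $u$ is not, as $u \circ a = 0$. The subunits thus form the chain $\{t,1\}$. Hence $\cat{F}$ is firm, and $u$ is not forced.

Now $t \otimes X = \iota_{UX}$ and $\iota_{UX} \circ a = 0$. So every marked functor into a stiff category identifies $a$ with the zero morphism $I \to U$, and factors uniquely through the quotient $\cat{F} \to \cat{Q}$. In $\cat{Q}$ every $\iota_{AB}$ is monic. Therefore $\cat{Q}$ is stiff and is the stiffening of $\cat{F}$, and $u$ becomes monic in it. By Theorem~\ref{thm:subunits} there is no completion.

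Let $\cat{C}$ have at most three isomorphism classes. If $1$ is its only subunit then it is stiff, and if all its central idempotents are monic then Corollary~\ref{cor:criterion} applies. Otherwise there are a subunit $t \neq 1$ and a non-monic central idempotent $u$. Their domains and $I$ exhaust the isomorphism classes. So $\ZI(\cat{C}) = \{u,t,1\}$, and $u$ and $t$ are comparable. The morphisms $t \otimes I$ and $t \otimes T$ are monic. So is $t \otimes U$: it is invertible if $u \leq t$, and if $t \leq u$ it is isomorphic to the comparison morphism $T \to U$, whose composite with $u$ is $t$. Hence $\cat{C}$ is stiff for subunits.
\end{proof}

\subsection*{An abelian category}

The failure is not due to a lack of limits, colimits, or internal homs.

\begin{proposition}
There is a firm symmetric monoidal closed Grothendieck abelian category that has no $\kappa$-completion for subunits.
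\end{proposition}
\begin{proof}
Each homset of $\cat{F}$ has at most one nonzero element, so $\cat{F}$ is linear over the field $\mathbb{F}_2$. Let $\cat{A}$ be the Grothendieck category of linear functors from $\cat{F}\op$ to $\mathbb{F}_2$-vector spaces. It is symmetric monoidal closed under Day convolution, and we regard $\cat{F}$ as a full monoidal subcategory.

The unit $I$ is one-dimensional at each object, and its subobjects form the chain $0 \subset N \subset X \subset T \subset I$, where $N$ is the image of $u$. Here $X$ is not a subunit, as $X \otimes X = U$. Nor is $N$: it is the cokernel of $a$, and $a \otimes U = 0$, so $N \otimes N \simeq U \otimes U = U \not\simeq N$. The subunits thus form the chain $\{0,t,1\}$. So $\cat{A}$ is firm, and the non-monic idempotent $u$ is not forced. By Theorem~\ref{thm:subunits} it remains to show that $q(u)$ is monic.

By Remark~\ref{rem:chain} the functor $q$ is full, so consider $f,g \colon Z \to U$ in $\cat{A}$ with $q(u \circ f) = q(u \circ g)$. The functor $T \otimes (-)$ from $\cat{A}$ to its full subcategory of objects that restrict to $t$ is monoidal~\cite[Proposition~4.5]{eht}, and factors through $q$ by Lemma~\ref{lem:pointed}. Hence $d = u \circ (f-g)$ satisfies $T \otimes d = 0$, and so $d \circ (t \otimes Z) = 0$. As $T \otimes (-)$ preserves epimorphisms, the image $M \subseteq I$ of $d$ has $t \otimes M = 0$. If $M$ were nonzero it would contain $N$, giving a nonzero morphism $U \to M$. That is impossible, since any such morphism factors through $t \otimes M$ by Lemma~\ref{lem:basic}(c).

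So $u \circ f = u \circ g$. Now $u$ is $t \otimes X$ followed by the monomorphism $X \to I$, so $(t \otimes X) \circ f = (t \otimes X) \circ g$. As $q(t \otimes X)$ is monic, $q(f) = q(g)$.
\end{proof}

\appendix
\section{Chains}

The last sentence of Remark~\ref{rem:chain} is cut short by a typesetting error. In full, the remark reads as follows. If $L$ is a chain, the second condition of stiffness is vacuous. The image of $q$ is then a model, since each $s \otimes X$ remains monic in a subcategory. By Proposition~\ref{prop:stiffening} there is a functor under $\cat{C}$ from $\St(\cat{C})$ to this image, and by uniqueness its composite with the inclusion is the identity of $\St(\cat{C})$. Hence $q$ is full.

\end{document}
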